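\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bI}{\mathbf{I}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\DT}{DT}
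\DeclareMathOperator{\PT}{PT}

\title[Elementary critical charts]{Elementary critical charts in the derived
category and higher rank DT invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof that the moduli stack of semi-Schur objects on a
projective Calabi-Yau 3-fold is locally described by the critical locus of an
invariant holomorphic function. The function is an explicit Chern-Simons
integral, and its critical locus is computed by Serre duality and Nakayama's
lemma. Shifted symplectic structures, $d$-critical stacks and the slice theorem
for stacks are not used. We then prove Toda's higher rank DT/PT correspondence
and rationality theorem, with a short recursion in place of Joyce's no-poles
theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Local structure of moduli stacks of semi-Schur objects}
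Donaldson-Thomas (DT) invariants~\cite{Thom} are virtual counts of stable
sheaves on a Calabi-Yau 3-fold. The wall-crossing formula of
Joyce-Song~\cite{JS} for these invariants depends on a local presentation of
the stack of coherent sheaves as a critical locus. To cross walls in the
derived category, one needs such a presentation for complexes.

Let $X$ be a smooth projective complex 3-fold with $K_X=0$ and
$H^1(\oO_X)=0$. An object $E\in D^b\Coh(X)$ is \emph{semi-Schur} if
$\Ext^{<0}(E,E)=0$. By Lieblich~\cite{Lie}, these objects form an algebraic
stack $\mM$ locally of finite type, whose tangent space at $[E]$ is
$\Ext^1(E,E)$. Our main goal is a new proof of the following result.

\begin{thm}[{\cite[Theorem~1.1]{Toda}}]\label{thm:crit}
Let $E$ be semi-Schur, and let $G\subset\Aut(E)$ be a maximal reductive
subgroup, acting on $\Ext^1(E,E)$ by conjugation. There exist a $G$-invariant
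analytic open set $0\in V\subset\Ext^1(E,E)$ and a $G$-invariant holomorphic
function $f$ on $V$, with $f(0)=0$ and $df|_0=0$, together with a morphism of
analytic stacks
\[
\Phi\colon([\{df=0\}/G],0)\to(\mM,[E])
\]
which is smooth of relative dimension $\dim\Aut(E)-\dim G$.
\end{thm}

Toda deduces this from four substantial results: the existence of a
$(-1)$-shifted symplectic structure on a derived enhancement of
$\mM$~\cite{PTVV}, the Darboux theorem which turns it into a $d$-critical
structure~\cite{BBBJ}, the Luna slice theorem for algebraic stacks~\cite{AHR},
and the existence of equivariant $d$-critical charts~\cite{JoyD}. We use none
of them. Beyond the existence of $\mM$ and basic facts on reductive groups, we
need only Serre vanishing, Serre duality, the Dolbeault resolution and GAGA.

\subsection{Idea of the proof}
Resolve $E$ by sums of very negative line bundles and let the differential
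vary. A linear slice of the resulting scheme is a $G$-equivariant miniversal
family. Its base is cut out by an ideal $I$ of function germs on
$\Ext^1(E,E)$. Orthogonal projection extends the Dolbeault operator of this
family to the ambient space, with curvature zero modulo $I$. We take $f$ to be
the Chern-Simons integral of the extension. The partial derivatives of $f$ then
lie in $I$. Serre duality shows that they span $I/\fm I$, so they generate $I$.

Since the family is constructed before the function, no differential equation
has to be solved, and no estimate or approximation theorem is needed. The
proof occupies Subsections~\ref{sub:diff}--\ref{sub:proof}. Its output is a
holomorphic function, as Theorem~\ref{thm:crit} requires. We do not reprove the
algebraic variant~\cite[Theorem~2.3]{Toda}, which the applications do not need.

\subsection{Wall-crossing in higher rank}
Fix an ample divisor $\omega$, an integer $r\ge1$ and a divisor class $D$ with
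$\gcd(r,D\omega^2)=1$. Following~\cite{Lo,Toda}, a complex $E$ is \emph{PT
stable} if $\hH^0(E)$ is $\omega$-slope stable, $\hH^1(E)$ is zero dimensional,
the other cohomology sheaves vanish, and $\Hom(\oO_x[-1],E)=0$ for all
$x\in X$. Let
\[
\DT(r,D,-\beta,-n),\quad \PT(r,D,-\beta,-n)
\]
be the virtual counts of slope stable sheaves and of PT stable objects with
Chern character $(r,D,-\beta,-n)$. By~\cite{Beh}, they are the Euler
characteristics of the moduli spaces weighted by the Behrend function. Put
$M(q)=\prod_{k\ge1}(1-q^k)^{-k}$.

\begin{thm}[{\cite[Theorem~1.2]{Toda}}]\label{thm:DTPT}
For every $\beta$,
\[
\sum_{6n\in\mathbb{Z}}\DT(r,D,-\beta,-n)q^n
=M((-1)^rq)^{r e(X)}\sum_{6n\in\mathbb{Z}}\PT(r,D,-\beta,-n)q^n.
\]
\end{thm}

\begin{thm}[{\cite[Theorem~1.3]{Toda}}]\label{thm:rat}
For every $\beta$, the series $\sum_n\PT(r,D,-\beta,-n)q^n$ is the Laurent
expansion of a rational function of $q$, multiplied by an element of
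$\mathbb{Z}[q^{\pm1/6}]$.
\end{thm}

Besides Theorem~\ref{thm:crit}, the proofs in~\cite{Toda} use Joyce's no-poles
theorem~\cite{Joy3} on logarithms in the Hall algebra. We take no logarithm in
the Hall algebra. The wall-crossing term satisfies the linear
recursion~(\ref{eq:rec}), which both shows that it has no pole and computes its
integral.

\subsection{Related works}
For sheaves, Theorem~\ref{thm:crit} is due to Joyce-Song~\cite{JS}. They reduce
to vector bundles and restrict the holomorphic Chern-Simons functional
(see~\cite{Thom}) to a Kuranishi slice in a Sobolev space. Kiem-Li~\cite{KL}
study more general charts of this kind. For semistable sheaves,
Toda~\cite{TodExt} uses the Dolbeault algebra of a resolution and proves the
convergence of its minimal $A_\infty$-model. See also~\cite{Jia} for an
approach to the Behrend function identities by cyclic $L_\infty$-algebras.

The closest precedent for our method is the work of Clemens~\cite{Cle} on
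curves and vector bundles. The idea of trivializing a family smoothly, and
comparing the gradient of a potential with the obstruction map, is found there.
Charts built from negative resolutions go back to Inaba~\cite{Ina}. Our
contribution is to combine these ideas, explicitly and equivariantly, for an
arbitrary semi-Schur complex.

Subsections~\ref{sub:beh} and~\ref{sub:hall} are short versions of arguments
of Joyce-Song~\cite{JS} and Bridgeland~\cite{BrI}. The walls we cross, and the
use of duality and periodicity, come from~\cite{TodRat,BrH,Toda}. The framing
identity~(\ref{eq:frame}) appears in~\cite{ER,BrH}. Reineke~\cite{Rei} used it
to show that conjugation creates no poles in the quantum torus of a quiver.
Proposition~\ref{prop:conj} is an analogue in the Hall algebra itself, where
the commutation relations of the torus are not available. For a different proof
of the no-poles theorem, see~\cite{BR}.

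\section{Critical charts and Hall algebras}

\subsection{The scheme of differentials}\label{sub:diff}
Fix $E$ and $G$, and put $T=\Ext^1(E,E)$. Maximal reductive subgroups of
$\Aut(E)$ are conjugate~\cite{Mos}. So we may write
$E=\bigoplus_a E_a\otimes\C^{n_a}$, with the $E_a$ indecomposable and pairwise
non-isomorphic, in such a way that $G=\prod_a\GL(n_a)$. After a shift we assume
$\hH^j(E)=0$ for $j<5$. As $X$ is smooth of dimension three, the derived fibers
of $E$ then have cohomology only in degrees $\ge2$.

We build a bounded above resolution $P\to E$ by descending induction. Suppose
that $P^{>i}\to E$ is given and that its cone $C_i$ has no cohomology in
degrees $>i$. Choose a sum $P^i$ of copies of $\oO_X(-m_i)$ surjecting onto the
degree $i$ cycles of $C_i$. For $m_i\gg0$, Serre vanishing gives
\begin{equation}\label{eq:van}
\Ext^{>0}(P^i,P^j)=0\quad(j>i),\qquad \Hom(P^i,C_i[i+1])=0.
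\end{equation}
We do this for each $E_a$, with the same $m_i$, and take direct sums. Then $G$
acts on the complex $P$ and induces the given action on $E$.

The group $G$ acts by conjugation on the finite dimensional space
\[
W=\bigoplus_{i\ge0}\Hom(P^i,P^{i+1}),
\]
and the differential of $P$ is a fixed point $p\in W$. In the subscheme
$\{\delta\circ\delta=0\}\subset W$, consider the open set where
$P^0\to P^1\to P^2$ is exact on the fiber at every point of $X$. It contains
$p$. Over this set, locally, $\delta^1$ kills a subbundle contained in the image
of $\delta^0$ and is split injective on the quotient. Hence
\[
\eE=(\Cok\delta^1\to P^3\to P^4\to\cdots)
\]
is a $G$-equivariant bounded complex of vector bundles, and $\eE_p\cong E$.
Let $\widetilde S$ be the invariant open subset where $\eE$ is semi-Schur.

\begin{lem}\label{lem:smooth}
The morphism $\widetilde S\to\mM$ defined by $\eE$ is smooth at $p$.
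\end{lem}

\begin{proof}
Let $A'\to A$ be a surjection of local Artin $\C$-algebras with one dimensional
kernel. Take $\delta\in\widetilde S(A)$ over $p$, an object $E'\in\mM(A')$, and
an isomorphism $\eE_\delta\cong E'|_A$. We must lift $\delta$ and the
isomorphism to $A'$.

The perfect complex $E'$ has the same derived fibers as $E$, so it is
represented by vector bundles in degrees $\ge2$. Let $Q'$ be its \v{C}ech
resolution by sheaves for a finite affine cover of $X$. The terms of $Q'$ are
$A'$-flat and have no higher $\Ext$ from vector bundles, also after base
change. So the isomorphism is represented by a chain map, which gives a chain
map $u\colon P^{\ge0}\otimes A\to Q'|_A$.

We lift $(\delta^i,u^i)$ by descending induction on $i$. Let $C'$ be the cone of
the chain map $P^{>i}\otimes A'\to Q'$ already constructed, and let $\overline C$
be its reduction to $\C$. Choose any lift
\[
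\alpha\colon P^i\otimes A'\to (C')^i=(P^{i+1}\otimes A')\oplus(Q')^i
\]
of $(\delta^i,u^i)$. The equation to be satisfied is $d_{C'}\alpha=0$. It holds
over $A$, so $d_{C'}\alpha$ is a cocycle of degree $i+1$ in
$\Hom(P^i,\overline C^\bullet)$. Both $\overline C$ and $C_i$ are
quasi-isomorphic to $P/P^{>i}$. Thus (\ref{eq:van}) gives
\[
H^{i+1}\Hom(P^i,\overline C^\bullet)=\Hom(P^i,C_i[i+1])=0,
\]
and $\alpha$ can be corrected so that $d_{C'}\alpha=0$.

We obtain lifts $\delta'$ and $u'$. Since $(Q')^1=0$, the map $u'$ factors
through $\eE_{\delta'}$. The resulting map is a quasi-isomorphism, because its
reduction is one.
\end{proof}

\subsection{An equivariant slice}\label{sub:slice}
By Lemma~\ref{lem:smooth}, the equivariant Kodaira-Spencer map
$T_p\widetilde S\to T$ is surjective. Let $N$ be its kernel, choose a
$G$-invariant decomposition $W=N\oplus W'$, and set
\[
S=\widetilde S\cap(p+W').
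\]
The projection of $\delta-p$ to $N$ defines a morphism
$\widetilde S\to\mM\times N$. It is smooth at $p$, because both sides are smooth
over $\mM$ and the map of relative tangent spaces is onto. By base change,
$S\to\mM$ is smooth at $p$. It induces $T_pS\cong T$, so its relative dimension
is $\dim\Aut(E)$. After shrinking $S$ invariantly, we obtain a smooth morphism
\begin{equation}\label{eq:chart}
[S/G]\to\mM
\end{equation}
of relative dimension $\dim\Aut(E)-\dim G$.

Let $(R,\fm)$ be the ring of holomorphic germs at $0\in T$. An equivariant
linear projection $W'\to T_pS=T$ embeds the analytic germ $(S,p)$ in $(T,0)$.
Let $I\subset\fm^2$ be its ideal. The inclusion $S\subset W$ extends to a
holomorphic germ
\[
\psi\colon(T,0)\to(W,p).
\]
Fix a maximal compact subgroup $K\subset G$. Averaging over $K$ does not change
$\psi$ modulo $I$, so we may take $\psi$ to be $K$-equivariant.

\subsection{The Chern-Simons function}
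From now on $E$ denotes the complex $\eE_p$. Let $\nabla_0$ be the total
differential of its Dolbeault resolution. Consider the dg algebra
\[
L=A^{0,\bullet}(X,\mathcal{E}nd^\bullet(E)),\qquad d=[\nabla_0,-],
\]
whose cohomology is $\Ext^\bullet(E,E)$. Choose a holomorphic volume form
$\Omega$, and put $\tau(a)=\int_X\operatorname{str}(a)\wedge\Omega$ for
$a\in L^3$, where $\operatorname{str}$ is the supertrace. The functional $\tau$
is $G$-invariant, and it vanishes on coboundaries and on graded commutators.
Serre duality says that $\tau(ab)$ is a perfect pairing
$H^1(L)\times H^2(L)\to\C$.

Suppose that $A$ is a local Artin algebra and that $x\in L^1\otimes\fm_A$
satisfies $dx+x^2=0$. Then $\nabla_0+x$ makes the sheaves of $E\otimes A$-valued
$(0,\bullet)$-forms into a bounded $A$-flat complex of
$\oO_X^{\rm an}\otimes A$-modules. A composition series of $A$ shows that its
cohomology sheaves are coherent. By GAGA, it is a deformation of $E$ over $A$.
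This construction commutes with base change.

Let $L_R$ be the dg $R$-algebra of germs at $t=0$ of smooth families of
elements of $L$ which are holomorphic in $t\in T$. Taylor expansion gives a map
$L_R\to L\otimes A$ for each Artin quotient $A$ of $R$.

\begin{lem}\label{lem:x}
There is a $K$-equivariant $x\in L_R^1$ with $x(0)=0$ such that
\[
F:=dx+x^2\in I\cdot L_R^2,
\]
and such that $x$ defines the deformation $\eE|_{\Spec A}$ over each Artin
quotient $A$ of $R/I$.
\end{lem}

\begin{proof}
Write $\delta_t=\psi(t)$, and choose $K$-invariant Hermitian metrics on $P^1$
and $P^2$. Let $B\subset P^1$ be the orthogonal complement of $\ker\delta_0^1$,
and let $\iota\colon E^2\to P^2$ be the orthogonal splitting of $P^2\to E^2$.
Since $X$ is compact, for small $t$ we have a decomposition of smooth bundles
\[
P^2=\iota(E^2)\oplus\delta_t^1(B).
\]
Let $\pi_t\colon P^2\to E^2$ be the projection, which is holomorphic in $t$.
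Extend $\iota$ and $\pi_t$ by the identity in degrees $>2$, and define
\[
\nabla_t=\pi_t\circ(\overline\partial+\delta_t)\circ\iota,
\qquad x(t)=\nabla_t-\nabla_0.
\]
As $\pi_t\iota$ is the identity, $x(t)$ is linear over forms. So $x\in L_R^1$,
and it is $K$-equivariant by construction.

Now work over the sheaf of rings on $X$ given by germs of smooth functions
holomorphic in $t$, modulo $I$. Over this sheaf, $\Cok\delta_t^1$ is the
pull-back of the vector bundle $\eE^2$. It is also a quotient of
$\Cok(\delta_t^1|_B)$, which is locally free of the same rank. So the two
cokernels coincide. Thus, modulo $I$, the map $\pi_t$ is the quotient map
$P^2\to\eE^2$, and $\nabla_t$ is the Dolbeault differential of $\eE$. This proves
the last assertion. It also shows that $F=\nabla_t^2$ vanishes modulo $I$
locally on $X$, and a partition of unity gives $F\in I\cdot L_R^2$.
\end{proof}

We define a $K$-invariant holomorphic germ, with $f(0)=0$, by
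\[
f=\tau\left(\tfrac12\,x\,dx+\tfrac13\,x^3\right)\in R.
\]

\begin{prop}\label{prop:jac}
The partial derivatives $\partial_if$ generate $I$.
\end{prop}

\begin{proof}
Choose $g_1,\dots,g_k\in I$ giving a basis of $I/\fm I$, and write
$F=\sum_jg_jF_j$ with $F_j\in L_R^2$. The properties of $\tau$ give
\[
\partial_if=\tau(\partial_ix\cdot F)=\sum_jg_j\,\tau(\partial_ix\cdot F_j)\in I.
\]
By Nakayama's lemma, it suffices to prove that the matrix
$\tau(\partial_ix(0)\cdot F_j(0))$ has rank $k$. By Serre duality, this follows
from two claims.

\emph{(1) The elements $\partial_ix(0)$ are cocycles giving a basis of
$H^1(L)$.} They are cocycles because $I\subset\fm^2$. If
$\sum c_i\partial_ix(0)=dy$, then conjugation by $1+\epsilon y$ trivializes the
first order deformation of $E$ in the direction $c\in T_pS$. Hence $c=0$, and
the claim follows by counting dimensions.

\emph{(2) The elements $F_j(0)$ are cocycles which are linearly independent in
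$H^2(L)$.} The Bianchi identity $dF+[x,F]=0$ reads
\[
\sum_jg_j\,(dF_j+[x,F_j])=0.
\]
The coefficients of any relation among the $g_j$ lie in $\fm$. Applying this at
each point of $X$, and using $x(0)=0$, we get $dF_j(0)=0$.

Suppose that the classes are dependent. After a linear change of the $g_j$, we
may assume $F_1(0)=dy$. Put $J=\fm I+(g_2,\dots,g_k)$. As $g_1\notin J$, Krull's
intersection theorem gives $n\ge2$ for which the surjection
\[
A'=R/(J+\fm^n)\to A=R/(I+\fm^n)
\]
is not injective. In $A'$ we have $g_1\fm=0$, so $x'=x-g_1y$ satisfies
\[
dx'+(x')^2=g_1(F_1(0)-dy)=0.
\]
Thus $x'$ extends the deformation $\eE|_{\Spec A}$ to $A'$. Since $S\to\mM$ is
smooth, the map $\oO_{S,p}\to A$ lifts to $\oO_{S,p}\to A'$. The lift is
surjective, because $A$ and $A'$ have the same cotangent space. It kills the
$n$-th power of the maximal ideal, so it gives a surjection $A\to A'$. This
contradicts $\dim_\C A<\dim_\C A'$.
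\end{proof}

\subsection{Proof of Theorem~\ref{thm:crit}}\label{sub:proof}
By Proposition~\ref{prop:jac} we have $df|_0=0$, and on a small $K$-invariant
ball $U\subset T$ the map $\psi$ restricts to an open embedding of $\{df=0\}$ in
$S$. It remains to pass from $K$ to $G$.

Expand $f$ and $\psi$ on $U$ in homogeneous polynomials. Each term is
$K$-equivariant, hence $G$-equivariant, as $K$ is Zariski dense in $G$. Both
series therefore converge locally uniformly on each translate $gU$. They define
$G$-equivariant holomorphic maps on $V=G\cdot U$. By equivariance,
$\psi\colon\{df=0\}\to S$ is a local isomorphism at every point of
$\{df=0\}\subset V$. Taking quotients by $G$ and composing
with~(\ref{eq:chart}) gives $\Phi$. \qed

\subsection{Behrend function identities}\label{sub:beh}
We use the following standard facts, collected in~\cite[Section~4]{JS}. The
Behrend function depends only on the analytic germ and is multiplicative on
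products. Under pull-back by a smooth morphism of relative dimension $k$, it
changes by $(-1)^k$. On a critical locus $\{df=0\}\subset V$ it equals
$(-1)^{\dim V}(1-m_f)$, where $m_f(t)$ is the Euler number of the Milnor fiber
at $t$. Finally, for a holomorphic function $g$, the nearby cycle operator is
the linear map on constructible functions sending $1_Z$ to
$m_{g|_Z}\cdot1_{Z\cap g^{-1}(0)}$ for $Z$ closed analytic. By Verdier's
theorem, it commutes with proper push-forward.

Let $\nu$ be the Behrend function of $\mM$. Suppose that $E=E_1\oplus E_2$ is
semi-Schur. Put
\[
T_+=\Ext^1(E_2,E_1),\quad T_-=\Ext^1(E_1,E_2),\quad d_\pm=\dim T_\pm,
\]
and let $E_\xi$ be the extension with class $\xi\in T_\pm$.

\begin{prop}\label{prop:beh}
We have $\nu(E)=(-1)^{\chi(E_1,E_2)}\nu(E_1)\nu(E_2)$ and
\[
\int_{\PP(T_+)}\nu(E_\xi)\,de-\int_{\PP(T_-)}\nu(E_\xi)\,de=(d_+-d_-)\,\nu(E).
\]
\end{prop}

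\begin{proof}
Construct the chart from decompositions of $E_1$ and $E_2$ into
indecomposables. Then $G$ contains the group $\C^*$ scaling $E_1$, and
$T=T_0\oplus T_+\oplus T_-$ is the weight decomposition. Put $f_0=f|_{T_0}$.

Every monomial of $f$ has weight zero and degree at least three, so $f$ and $df$
vanish on $T_\pm\subset V$. The weights of $W$ are $0,\pm1$, so $\psi(\xi)=p+\xi$
for $\xi\in T_\pm\subset T_pS$. This triangular differential represents
$E_\xi$. Hence
\begin{equation}\label{eq:nu}
\nu(E_\xi)=\varepsilon\,(1-m_f(\xi)),\qquad
\varepsilon=(-1)^{\hom(E,E)+\ext^1(E,E)}.
\end{equation}

The $\C^*$-fixed locus of $\widetilde S$ near $p$ is the product of the
corresponding schemes for $E_1$ and $E_2$. The fixed locus of $S$, which is
$\{df_0=0\}$, is a slice of this product as in Subsection~\ref{sub:slice}. So it
is smooth over $\mM\times\mM$ of relative dimension
$\hom(E_1,E_1)+\hom(E_2,E_2)$. Serre duality gives
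\begin{equation}\label{eq:chi}
\chi(E_1,E_2)=\hom(E_1,E_2)-\hom(E_2,E_1)+d_+-d_-.
\end{equation}
Therefore
$\nu(E_1)\nu(E_2)=(-1)^{\chi(E_1,E_2)}\varepsilon\,(1-m_{f_0}(0))$. The unit
circle acts on the Milnor fiber of $f$ at $0$, and its fixed locus is the
Milnor fiber of $f_0$. So $m_f(0)=m_{f_0}(0)$, which proves the first identity.

Next, let $Y=T_0\times(T_+\otimes T_-)$. By grouping the variables in each
monomial, we can write $f=g(t_0,t_+\otimes t_-)$ for a holomorphic germ $g$ on
$Y$. The manifolds $Y_\pm=\{t\in T:t_\pm\ne0\}/\C^*$ have natural proper maps
$\rho_\pm\colon Y_\pm\to Y$. The fiber of $\rho_\pm$ is $\PP(T_\pm)$, a point, or
empty, according as the tensor has rank $0$, $1$, or more. Thus
\[
\rho_{+*}1-\rho_{-*}1=(d_+-d_-)\,1_{T_0}.
\]
Apply the nearby cycle operator of $g$ and evaluate at $0$. As the quotient maps
to $Y_\pm$ are smooth, we obtain
\[
\int_{\PP(T_+)}m_f\,de-\int_{\PP(T_-)}m_f\,de=(d_+-d_-)\,m_{f_0}(0).
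\]
The second identity now follows from~(\ref{eq:nu}) and $e(\PP(T_\pm))=d_\pm$.
\end{proof}

\subsection{Hall algebras and the integration map}\label{sub:hall}
Let $\aA$ consist of the complexes $E$ with cohomology in degrees $0,1$ such
that $\dim\hH^1(E)\le1$ and $\hH^0(E)$ has no non-zero subsheaf of dimension
$\le1$. It is the tilt of $\Coh(X)$ at an open torsion pair, so it is the heart
of a t-structure and its objects form an open substack
$\mM_\aA\subset\mM$ (see~\cite[Appendix]{AB}).

The motivic Hall algebra $H(\aA)$ is the Grothendieck group of finite type
stacks with affine stabilizers over $\mM_\aA$, as in~\cite{BrI}. Its associative
product $a*b$ parametrizes extensions with subobject in $a$ and quotient in $b$.
Let $\LL$ be the class of the affine line. We call an element \emph{regular} if
it is a linear combination of classes of varieties over $\mM_\aA$ with
coefficients in
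\[
K(\mathrm{Var}/\C)\left[\LL^{-1},\ [\PP^k]^{-1}\ (k\ge1)\right].
\]
For a stack $\mathcal Y$ over $\mM_\aA$, form the sum
$\sum_kk\cdot P_u(\{\nu|_{\mathcal Y}=k\})$, where $P_u\in\mathbb{Q}(u)$ is the
virtual Poincar\'e function. This is well defined on $H(\aA)$. For regular $a$ it
has no pole at $u=-1$, and we denote its value there by $\bI(a)$. For a variety
$Y$, we have $\bI([Y])=\int_Y\nu\,de$.

\begin{lem}\label{lem:int}
Let $a,b$ be regular, with Chern characters $v,w$. Then $a*b$ and
$\{a,b\}=(a*b-b*a)/(\LL-1)$ are regular, and
\[
\bI(a*b)=(-1)^{\chi(v,w)}\bI(a)\bI(b),\qquad
\bI(\{a,b\})=\chi(v,w)\,\bI(a*b).
\]
\end{lem}

\begin{proof}
We may assume that $a,b$ are varieties $Y_1,Y_2$. Over a point
$(E_1,E_2)\in Y_1\times Y_2$, the stack of extensions is
$[T_+/\Hom(E_2,E_1)]$, with trivial action. Stratify $Y_1\times Y_2$ so that
the $\Ext$ groups in both directions form vector bundles. The contribution of a
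stratum $Z$ to $a*b$ is
\[
\LL^{-\hom(E_2,E_1)}\bigl([Z]+(\LL-1)[\PP_Z(T_+)]\bigr).
\]
Here $Z$ parametrizes $E_1\oplus E_2$ and $\PP_Z(T_+)$ parametrizes $E_\xi$. The
symmetric formula holds for $b*a$. Regularity follows at once. The two
identities follow from Proposition~\ref{prop:beh} and~(\ref{eq:chi}).
\end{proof}

\section{Higher rank DT/PT correspondence}

\subsection{Semistable objects}
The objects $F[-1]$, for sheaves $F$ of dimension $\le1$, form a Serre
subcategory $\cC\subset\aA$. We write the class of $F[-1]$ as
$\gamma=(\beta,n)=([F],\chi(F))$. Its \emph{degree} is $\omega\beta$ and its
\emph{slope} is $n/\omega\beta\in\mathbb{Q}\cup\{\infty\}$. Let $\cC_s$,
$\cC_{>s}$, $\cC_{\ge s}$ consist of the objects whose Harder-Narasimhan slopes
are all $=s$, $>s$, $\ge s$ respectively. The category $\cC_s$ is abelian, and
the other two are closed under quotients and extensions.

Call $E\in\aA$ \emph{admissible} if $\hH^0(E)$ is a torsion free slope stable
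sheaf with $(\ch_0,\ch_1)=(r,D)$. We then write $\ch(E)=(r,D,-\beta,-n)$ and
$Q(E)=\hH^1(E)[-1]$. Admissibility of an object of $\aA$ can be tested outside a
closed subset of dimension $\le1$. So it is preserved, in both directions, by
morphisms with kernel and cokernel in $\cC$.

For $s\in\mathbb{Q}_{\ge0}\cup\{\infty\}$, we define three sets of admissible
objects:
\begin{align*}
\mM_s&=\{E: Q(E)\in\cC_{\ge s},\ \Hom(\cC_{>s},E)=0\},\\
\mM_s^+&=\{E: Q(E)\in\cC_{>s},\ \Hom(\cC_{>s},E)=0\},\\
\mM_s^-&=\{E: Q(E)\in\cC_{\ge s},\ \Hom(\cC_{\ge s},E)=0\}.
\end{align*}
Since $\cC_{>\infty}=0$, the set $\mM_\infty^+$ consists of the slope stable
sheaves. The set $\mM_\infty^-$ consists of the PT stable objects.

We recall two facts about slope stable sheaves with $(\ch_0,\ch_1)=(r,D)$. By
the Bogomolov inequality, they satisfy $\omega\beta\ge c$ for some integer $c$.
By Maruyama's theorem (see~\cite[Theorem~4.4]{Lan}), those with $\omega\beta$ and
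$n$ bounded above form a bounded family.

\begin{lem}\label{lem:bound}
Fix integers $d_0,n_0$. The admissible objects $E$ with $Q(E)\in\cC_{\ge0}$,
$\omega\beta\le d_0$ and $n\le n_0$ form a bounded family. Their subobjects and
quotients in $\cC$ have degree at most $d_0-c$, and their subobjects in
$\cC_{\ge0}$ form a bounded family.
\end{lem}

\begin{proof}
The numbers $\omega\beta$ and $n$ are additive, and they are non-negative on
$\cC_{\ge0}$. If both are bounded on a set of objects of $\cC_{\ge0}$, then that
set is bounded, since the Harder-Narasimhan types are finite in number up to
Hilbert polynomials. Now $\hH^0(E)$ lies in a bounded family by Maruyama's
theorem. Hence so does $Q(E)$, and so does the extension $E$. The degree bound
holds because every admissible object has $\omega\beta\ge c$. Finally, if
$F\subset E$ lies in $\cC_{\ge0}$, then $E/F$ belongs to the same family as $E$.
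This leaves finitely many classes for $F$.
\end{proof}

It follows by semicontinuity and Chevalley's theorem that, in each Chern
character, $\mM_s$ and $\mM_s^\pm$ are constructible subsets of finite type in
$\mM_\aA$.

\subsection{Elements of the Hall algebra}
Fix an integer $d_0>c$, as large as we wish. From now on we discard terms of
rank $r$ with $\omega\beta>d_0$, and terms of rank zero with
$\omega\beta>d_0-c$. We allow infinite sums which have only finitely many terms
with $n\le n_0$ for each $n_0$. By Lemma~\ref{lem:bound}, we can define
\[
\theta_s^\pm=(\LL-1)[\mM_s^\pm],\qquad z_s=[\text{stack of objects of }\cC_s].
\]
The element $z_s$ has constant term $1$, so it is invertible. For a regular sum
$a=\sum a_{\beta,n}$ of fixed rank, we put
\[
Z(a)=\sum\bI(a_{\beta,n})\,q^ny^\beta.
\]

\begin{lem}\label{lem:reg}
The elements $\theta_s^\pm$ are regular. The coefficients of
$-Z(\theta_\infty^+)$ and $-Z(\theta_\infty^-)$ are the DT and PT invariants
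respectively.
\end{lem}

\begin{proof}
An endomorphism of $E\in\mM_s^\pm$ acts on $\hH^0(E)$ by a scalar. After
subtracting this scalar, it factors through a map $Q(E)\to E$, which is zero by
definition of $\mM_s^\pm$. So $\Aut(E)=\C^*$. Moreover,
\[
\chi([E]\cdot[\oO_x])=r,\qquad
\chi\bigl([E]\cdot(1-[\oO_X(-\omega)])^2\bigr)=D\omega^2-r\omega^3.
\]
These numbers are coprime, so a determinant of cohomology gives a line bundle on
which the scalars act with weight one. The complement of its zero section has
class $\theta_s^\pm$ and trivial stabilizers, so this class is regular. For
$s=\infty$, this complement is the DT or PT moduli space. It is smooth of
relative dimension one over $\mM$, which gives the sign.
\end{proof}

\begin{lem}\label{lem:wall}
We have $\theta_s^+*z_s=(\LL-1)[\mM_s]=z_s*\theta_s^-$.
\end{lem}

\begin{proof}
By the definitions, the extensions parametrized by either product lie in
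$\mM_s$. We show that each $E\in\mM_s$ has a unique decomposition of each kind.

For the first product, the quotient of $E$ must be the slope $s$
Harder-Narasimhan quotient of $Q(E)$. Its kernel does lie in $\mM_s^+$.

For the second, note that any ascending chain of subobjects $F_i\subset E$ in
$\cC$ stabilizes. Indeed, the sheaves $\hH^0(E/F_i)$ increase inside
$\hH^0(E)^{\vee\vee}$, and the sheaves $\hH^1(E/F_i)$ are successive quotients
of $\hH^1(E)$. So there is a maximal $F\subset E$ in $\cC_s$. Suppose that
$F'/F\subset E/F$ lies in $\cC_{\ge s}$. Then $F'\in\cC_{\ge s}$ and
$\Hom(\cC_{>s},F')=0$, so $F'\in\cC_s$ and $F'=F$. Hence $E/F\in\mM_s^-$.
Uniqueness follows from $\Hom(\cC_s,\mM_s^-)=0$.
\end{proof}

\subsection{Conjugation creates no poles}
Fix $s$. Choose an integer $m_s$ such that $H^1(F(m_s\omega))=0$ and
\[
\ell(\gamma):=n+m_s\,\omega\beta>0
\]
for all non-zero $F[-1]\in\cC_s$ of degree $\le d_0-c$, where
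$\gamma=(\beta,n)$ is the class of $F[-1]$. Then
$\ell(\gamma)=h^0(F(m_s\omega))$. For finite $s$ we arrange that
$m_{s+1}=m_s-1$, which is possible because tensoring with $\oO_X(\omega)$
identifies $\cC_s$ with $\cC_{s+1}$.

Let $h=\sum h_\gamma$ parametrize objects $F[-1]\in\cC_s$ together with a section
of $F(m_s\omega)$ which lies in no proper subobject in $\cC_s$. These are the
stable pairs of~\cite{JS}. If $g$ is an automorphism of a pair, then $\ker(g-1)$
contains the section, so $g=1$. Hence $h$ is regular, and $h_0=1$.

Let $\sigma$ multiply terms of class $\gamma$ by $\LL^{\ell(\gamma)}$. Then
$\sigma(z_s)$ parametrizes objects of $\cC_s$ with an arbitrary section. Each
section lies in a unique minimal subobject in $\cC_s$, so
\begin{equation}\label{eq:frame}
\sigma(z_s)=h*z_s.
\end{equation}
We define rational numbers $N_\gamma$, for $\gamma$ of slope $s$, by an identity
of commutative power series:
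\[
\log Z(h)=-\sum_\gamma\ell(\gamma)N_\gamma\,q^ny^\beta.
\]
Put $\kappa(\gamma)=rn-D\beta$. By Riemann-Roch, this is the Euler pairing
$\chi(\gamma,v)$ for any class $v$ with $(\ch_0,\ch_1)=(r,D)$.

\begin{prop}\label{prop:conj}
Let $b$ be regular of such a class $v$. Then $a=z_s*b*z_s^{-1}$ is regular, and
$Z(a)=U_s\cdot Z(b)$, where
\[
U_s=\exp\Bigl(-\sum_{\gamma\ \mathrm{of\ slope}\ s}
(-1)^{\kappa(\gamma)}\kappa(\gamma)N_\gamma\,q^ny^\beta\Bigr).
\]
\end{prop}

\begin{proof}
Write $a=\sum a_\gamma$ with $a_\gamma$ of class $v+\gamma$, and put
$\sigma(a)=\sum\LL^{\ell(\gamma)}a_\gamma$. By~(\ref{eq:frame}),
\[
\sigma(a)=\sigma(z_s)*b*\sigma(z_s)^{-1}=h*a*h^{-1}.
\]
Multiply by $h$ on the right, subtract $a*h$, and divide by $\LL-1$. This gives
\begin{equation}\label{eq:rec}
\Bigl(\sum_{\gamma\ne0}[\PP^{\ell(\gamma)-1}]\,a_\gamma\Bigr)*h=\{h,a\}.
\end{equation}
As $h_0=1$, this expresses $[\PP^{\ell(\gamma)-1}]a_\gamma$ through products and
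brackets of terms of $h$ with elements $a_{\gamma'}$ such that
$\ell(\gamma')<\ell(\gamma)$. Since $a_0=b$, induction and Lemma~\ref{lem:int}
show that every $a_\gamma$ is regular.

Now set
\[
A=\sum_\gamma\bI(a_\gamma)\,q^ny^\beta,\qquad
H=\sum_\gamma(-1)^{\kappa(\gamma)}\bI(h_\gamma)\,q^ny^\beta.
\]
Let $\partial_\ell$ and $\partial_\kappa$ be the derivations which multiply
$q^ny^\beta$ by $\ell(\gamma)$ and $\kappa(\gamma)$. Applying
Lemma~\ref{lem:int} to~(\ref{eq:rec}) gives
$\partial_\ell A\cdot H=\partial_\kappa H\cdot A$. Since $\ell(\gamma)>0$ for
$\gamma\ne0$, this equation determines $A$ from its constant term $\bI(b)$. By
definition $\partial_\ell\log U_s=\partial_\kappa\log H$, so $A=\bI(b)U_s$.
\end{proof}

Applying the proposition to each term of $\theta_s^-$, we obtain from
Lemma~\ref{lem:wall} the wall-crossing formula
\begin{equation}\label{eq:wcf}
Z(\theta_s^+)=U_s\cdot Z(\theta_s^-).
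\end{equation}

\subsection{Proof of Theorem~\ref{thm:DTPT}}
Take $s=\infty$. Then $\ell=n$ and $\kappa=rn$, and the series $\Theta(q)=Z(h)$
does not depend on $(r,D)$. By definition,
\[
U_\infty=\Theta((-1)^rq)^r.
\]
By~(\ref{eq:wcf}) and Lemma~\ref{lem:reg}, it remains to show that
$\Theta(q)=M(q)^{e(X)}$.

Consider the case $(r,D,\beta)=(1,0,0)$. There is a finite number $k\ge1$ of
numerically trivial line bundles $\mathcal L$, and they are rigid. The stable
sheaves are the $\mathcal L\otimes I_Y$ with $Y\subset X$ finite. By the
computation of Behrend-Fantechi for Hilbert schemes of points~\cite{BF}, the DT
series is $k\,M(-q)^{e(X)}$.

Let $E$ be PT stable with $\hH^0(E)=\mathcal L\otimes I_Y$. Then $\oO_Y[-1]$ is a
subobject of $E$, so $Y$ is empty. As $\Ext^2(\hH^1(E),\mathcal L)=0$, the object
$Q(E)$ is a direct summand of $E$, so it is zero. Thus the PT series is $k$.
Formula~(\ref{eq:wcf}) now gives $\Theta(-q)=M(-q)^{e(X)}$. \qed

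\section{Rationality of higher rank PT invariants}

\subsection{Duality}
Let $\DD=\mathbf{R}\mathcal{H}om(-,\oO_X)$.

\begin{lem}\label{lem:poly}
The coefficient of each $y^\beta$ in $Z(\theta_0^-)$ is a Laurent polynomial in
$q^{1/6}$.
\end{lem}

\begin{proof}
Let $E\in\mM_0^-$, with $\beta$ fixed. By Lemma~\ref{lem:bound}, $n$ is bounded
below. We claim that $\DD E$ is admissible for $(r,-D)$ and that
$Q(\DD E)\in\cC_{\ge0}$. Since $\ch(\DD E)=(r,-D,-\beta,n)$, the same lemma then
bounds $n$ above.

Dualize the triangle $\hH^0(E)\to E\to Q(E)$. We find that $\DD E$ has
cohomology in degrees $0,1,2$. The sheaf $\hH^0(\DD E)$ is a subsheaf of
$\hH^0(E)^\vee$ with quotient of dimension $\le1$. The sheaves $\hH^1(\DD E)$ and
$\hH^2(\DD E)$ have dimensions $\le1$ and $\le0$. The last one vanishes, because
\[
\Hom(\DD E,\oO_x[-2])=\Hom(\oO_x[-1],E)=0.
\]
So $\DD E$ is admissible. If $F\in\cC$ is semistable of slope $s<0$, then
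$\DD F\in\cC_{-s}$, and $\Hom(\DD E,F)=\Hom(\DD F,E)=0$. Hence
$Q(\DD E)\in\cC_{\ge0}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rat}}
Put $s_k=k/(d_0-c)!$ for $k\ge0$. Every finite non-negative slope of an object of
degree $\le d_0-c$ is one of the $s_k$. So Lemma~\ref{lem:bound} gives
$\theta_{s_k}^+=\theta_{s_{k+1}}^-$. In a fixed Chern character, the same lemma
bounds the finite Harder-Narasimhan slopes of $Q(E)$ and of the subobjects of
$E$ in $\cC_{\ge0}$. In that Chern character we thus have
$\mM_s^-=\mM_\infty^-$ for $s\gg0$. Iterating~(\ref{eq:wcf}), we obtain
\[
Z(\theta_\infty^-)=Z(\theta_0^-)\cdot
\exp\Bigl(-\sum_{\beta>0,\ n\ge0}
(-1)^{rn-D\beta}(rn-D\beta)N_{(\beta,n)}\,q^ny^\beta\Bigr),
\]
where $\beta>0$ means that $\beta$ is a non-zero effective class.

Tensoring with $\oO_X(\omega)$ identifies the stable pairs for $s$ and $s+1$,
and it preserves both $\nu$ and $\ell$. Hence
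$N_{(\beta,n+\omega\beta)}=N_{(\beta,n)}$. The coefficient of each $y^\beta$ in
the exponent is therefore a rational function of $q$. There are finitely many
effective classes of bounded degree, so the same holds for the exponential.

Finally, an admissible object has $\chi(E)=-n+Dc_2(X)/12\in\mathbb{Z}$. So all
exponents of $q$ in $Z(\theta_0^-)$ lie in a single coset $n_1+\mathbb{Z}$, with
$6n_1\in\mathbb{Z}$. By Lemma~\ref{lem:poly}, the coefficient of $y^\beta$ in
$Z(\theta_\infty^-)$ is $q^{n_1}$ times a rational function of $q$. As $d_0$ is
arbitrary, Lemma~\ref{lem:reg} completes the proof. \qed

\end{document}
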